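\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\K{{\mathbb K}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fso{{\mathfrak{so}}}
\def\fsu{{\mathfrak{su}}}
\def\fsp{{\mathfrak{sp}}}
\def\fsl{{\mathfrak{sl}}}
\def\fspin{{\mathfrak{spin}}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The currents preserved by the blow-up modes of a toroidal orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

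\begin{abstract}
A holomorphic current of a supersymmetric toroidal orbifold survives a blow-up to leading order when it is killed by the zero modes of the marginal twist fields. We determine the joint kernel of these operators on the free field algebra in all conformal weights. It is a tensor product of free fields and of $N=1$, $N=4$, Odake and Shatashvili--Vafa algebras. In particular, for every $N\geq 2$ and generic $T^4$, the twist deformation of $\mathrm{Sym}^N(T^4)$ lifts every current outside the contracted large $N=4$ algebra. We also show that the Shatashvili--Vafa algebras are the intersections proposed by Fiset and Galdeano.
\end{abstract}

\maketitle

\section{Introduction}

In 1985, Dixon, Harvey, Vafa and Witten \cite{DHVW} used free fields to construct the sigma model on the quotient of a flat torus $E/\Lambda$ by a finite group $\Gamma$. When the radius is generic, the holomorphic currents of the supersymmetric model form the vertex algebra $\cW(E)^\Gamma$, where $\cW(E)$ is generated by $\dim E$ free bosons and as many free fermions. The twisted sectors contain marginal operators, the \textsl{blow-up modes}. If $\Phi$ is the left-moving part of such an operator, a current $W$ stays holomorphic to first order exactly when
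\begin{equation}\label{eq.D}
\cD(W)=\sum_{j\geq 0}\frac{(-L_{-1})^j}{j!}\,W_{(j)}\Phi
\end{equation}
vanishes. Up to a positive factor, the second order anomalous dimensions are the eigenvalues of $\cD^\dagger\cD$ \cite{GN,GPZ}. We take this standard criterion as the definition of a preserved current. Our results are thus statements about vertex algebras, and we do not address the convergence of the perturbation series.

It has long been expected that only the currents required by the holonomy are preserved. These form the $N=4$ algebra in the hyperk\"ahler case, Odake's algebra \cite{Od} in the Calabi--Yau case, and the Shatashvili--Vafa algebras \cite{SV} for $G_2$ and $\mathrm{Spin}(7)$. See \cite{We} for the role of this expectation in K3 theories. The most studied example is the D1-D5 orbifold $\mathrm{Sym}^N(T^4)$, where the lifting of currents is dual to the Higgsing of the higher spin symmetry of the tensionless string. Gaberdiel, Peng and Zadeh \cite{GPZ} computed anomalous dimensions of single trace generators. Guo and Mathur \cite{GM} treated two copies up to weight $4$, and Benjamin, Keller and Zadeh \cite{BKZ} treated the weight $1$ currents at finite $N$. There are similar low weight computations for $T^4/\Z_2$ \cite{KZ} and for other symmetric orbifolds \cite{ABBCK}.

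In this paper we find all the preserved currents. A blow-up mode $g$ rotates a subspace $E_g\subset E$, which carries a complex structure. Given any set of blow-up modes, the Lie algebras $\fsu(E_g)$ generate a sum $\fh$ of algebras from Berger's list. Our main result, Theorem \ref{thm.main}, is that
$$\bigcap_g\ker\cD_g=\cA(\fh),$$
where $\cA(\fh)$ is the superconformal algebra attached to the holonomy $\fh$. This covers $\mathrm{Sym}^N(T^4)$ for all $N$, including the multi-trace currents, as well as Calabi--Yau and Joyce orbifolds. We also show that any intersection of algebras $\cA(\fh_i)$ is the algebra attached to the Lie algebra generated by the $\fh_i$; see Theorem \ref{thm.int}. For the connected sum constructions of $G_2$ and $\mathrm{Spin}(7)$ manifolds this was proposed by Fiset and Galdeano \cite{FG}, who checked it up to weights $5$ and $6$, respectively.

The proof passes to associated graded algebras, where the problem becomes one about invariants of the current algebra $\fh[t]$. We first show that $\cD_g(W)=0$ means that $W$, as a section of the chiral de Rham complex \cite{MSV}, has no pole along an exceptional divisor. This is a version of Borisov's description of the toric chiral de Rham complex by screening operators \cite{Bo}. We then show that the absence of a pole makes the symbol of $W$ invariant under $\fsu(E_g)[t]$. For global sections on a Kummer surface such an implication is due to Song \cite{So}, and our first filtration is a variant of his. The global sections on all compact Ricci-flat K\"ahler manifolds were later found in \cite{LS3}. When $\fh$ is $\fsu(r)$ or $\fsp(r)$, the invariants are known from the work of Linshaw and Song \cite{LS1,LS2}. For $\fso(n)$, $\fg_2$ and $\fspin(7)$ we use a second filtration, which makes only the bosons classical, and compute the invariants with the help of Weyl modules.

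Section \ref{sec.free} introduces the algebras $\cA(\fh)$ and the operators $\cD_g$, and Section \ref{sec.gr} the two filtrations. The kernel of a single $\cD_g$ is found in Section \ref{sec.one}. Section \ref{sec.inv} contains the invariant theory for the orthogonal and exceptional cases. The main theorem and its applications are in Section \ref{sec.main}.

\section{Free fields and twist fields}\label{sec.free}

Vertex algebras are superalgebras over $\C$. We write $a(z)=\sum a_{(n)}z^{-n-1}$, and $ab$ for the normally ordered product. For a real Lie algebra $\fh$ we put $\fh[t]=\fh\otimes_\R\C[t]$.

Let $E$ be a Euclidean space and $V=E\otimes\C$. The vertex algebra $\cW(E)$ is freely generated by even fields $a_u$ of weight $1$ and odd fields $\psi_u$ of weight $\frac12$, linear in $u\in V$, with
$$a_u(z)a_v(w)\sim\frac{(u,v)}{(z-w)^2},\qquad \psi_u(z)\psi_v(w)\sim\frac{(u,v)}{z-w}.$$
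Its supercurrent is $\tau=\sum a_{e_i}\psi_{e_i}$, summed over an orthonormal basis. Let $\cF=\cF(E)$ be the subalgebra generated by the $\psi_u$. The nonnegative modes of the currents $\psi_u\psi_v$ give an action of $\fso(E)[t]$ on $\cF$, with
$$\xi t^k\cdot 1=0,\qquad [\xi t^k,\psi_u(z)]=z^k\psi_{\xi u}(z).$$

\subsection{Holonomy vertex algebras}
For each pair $(\fh,E)$ below, let $\cC(\fh)=\cF^{\fh[t]}$, and let $\cA(\fh)\subset\cW(E)$ be the subalgebra generated by $\tau$ and $\cC(\fh)$. The cosets $\cC(\fh)$ are well known, and the $\cA(\fh)$ are the usual free field realizations \cite{Od,SV}.
$$\begin{array}{llll}
\fh&E&\cC(\fh)&\cA(\fh)\\ \hline
\fso(n),\ n\geq4&\R^n&\C&N=1\\
\fsu(r),\ r\geq2&\C^r&\text{lattice algebra of }\sqrt r\,\Z&\text{Odake}\\
\fsp(r),\ r\geq1&\HH^r&L_r(\fsl_2)&\text{small }N=4\\
\fg_2&\R^7&N=1\text{ minimal model, }c=\frac7{10}&\text{Shatashvili--Vafa}\\
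\fspin(7)&\R^8&\text{Ising model, }c=\frac12&\text{Shatashvili--Vafa}
\end{array}$$
We say that $\fh\subset\fso(E)$ is of \textsl{Berger type} if $E$ is an orthogonal sum $E_0\oplus E_1\oplus\dots\oplus E_l$ and $\fh=\fh_1\oplus\dots\oplus\fh_l$, with each $(\fh_j,E_j)$ in the table. In this case we put
$$\cA(\fh)=\cW(E_0)\otimes\cA(\fh_1)\otimes\dots\otimes\cA(\fh_l)\subset\cW(E).$$
A subalgebra of $\fso(E)$ is \textsl{elementary} if it is $\fsu(E')$ for a subspace $E'$ of real dimension at least $4$ with an orthogonal complex structure.

\begin{lemma}\label{lem.berger}
A subalgebra $\fh\subset\fso(E)$ is generated by elementary subalgebras if and only if it is of Berger type. Each elementary subalgebra of $\fh$ then lies in one summand $\fh_j$.
\end{lemma}

\begin{proof}
Every simple ideal of an algebra in the table contains an elementary $\fsu(2)$, and is generated by its conjugates.

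Conversely, $\fsu(E')$ is irreducible on $E'$, so a subspace stable under it contains $E'$ or is orthogonal to $E'$. This gives the last assertion, and reduces the rest to the case where $\fh\neq0$ is irreducible on $E$. The algebra $\fh$ is compact and perfect, hence semisimple. It is generated by elementary copies of $\fsu(2)$, and $V$ has Dynkin index $2$ for each of them.

Suppose $\fh$ is simple. Then $V$ has index at most $2$ for $\fh$. The irreducible modules of index $1$ are the standard modules of $\fsl_r$ and $\fsp_{2r}$ and their duals. Those of index $2$ are the vector modules of $\fso_n$ with $n\geq5$, the $8$-dimensional spin modules of $\fso_7$ and $\fso_8$, and the $7$-dimensional module of $\fg_2$ \cite{Dy}. So $(\fh,E)$ is in the table.

If $\fh$ is a sum of two nonzero ideals, then $V$ contains an irreducible module $V_1\otimes V_2$ with $\dim V_i\geq2$. Some elementary $\fsu(2)$ acts nontrivially on $V_1$, and its index on $V_1\otimes V_2$ is at least $\dim V_2$. Hence $V=V_1\otimes V_2$ and $\dim V_2=2$. Likewise $\dim V_1=2$, so $\fh=\fso(4)$.
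\end{proof}

\subsection{Twist fields}
Let $E=\C^r$. Let $\Omega$ be the chiral de Rham algebra of $(\C^*)^r$ \cite{MSV}. It has even generators $(\gamma^i)^{\pm1},\beta_i$ and odd generators $b_i,c^i$, with
$$\beta_i(z)\gamma^j(w)\sim\frac{\delta_i^j}{z-w},\qquad b_i(z)c^j(w)\sim\frac{\delta^j_i}{z-w}.$$
We identify $\cW(E)$ with the subalgebra generated by $\alpha^i=\partial\gamma^i$, $\beta_i$, $b_i$ and $c^i$. Then $\tau=Q+G$, where $Q=\sum\beta_ic^i$ and $G=\sum\alpha^ib_i$. In any module, $[Q_{(0)},G_{(0)}]=L_{-1}$.

Fix positive rational numbers $\theta_1,\dots,\theta_r$ with $\sum\theta_i=1$, where $r\geq2$. Write $\theta$ also for the corresponding diagonal matrix, and let $g=e^{2\pi i\theta}$. Let $X$ be the free supercommutative algebra on $\gamma^i_n,\beta_{i,n},c^i_n,b_{i,n}$ for $n\geq0$, and let $\tilde X$ be its localization at the $\gamma_0^i$. The fields
\begin{align*}
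\gamma^i(x)&=\sum_{n\in\Z}\gamma^i_nx^{n+\theta_i},&\beta_i(x)&=\sum_{n\in\Z}\beta_{i,n}x^{n-\theta_i},\\
c^i(x)&=\sum_{n\in\Z}c^i_nx^{n+\theta_i},&b_i(x)&=\sum_{n\in\Z}b_{i,n}x^{n-\theta_i}
\end{align*}
make $\tilde X$ a twisted $\Omega$-module. Here, for $n\geq0$,
$$\beta_{i,-n-1}=\frac{\partial}{\partial\gamma^i_n},\quad \gamma^i_{-n-1}=-\frac{\partial}{\partial\beta_{i,n}},\quad b_{i,-n-1}=\frac{\partial}{\partial c^i_n},\quad c^i_{-n-1}=\frac{\partial}{\partial b_{i,n}}.$$
Indeed, $\tilde X$ is the spectral flow \cite{Li2} of the vacuum module by the current $\sum\theta_i(\gamma^i\beta_i+c^ib_i)$. It is an untwisted module for the invariant subalgebra $\Omega^g$.

The subspace $X$ is the twisted Fock module of $\cW(E)$, and $\sigma=1\in X$ is the chiral primary twist field of weight $\frac12$. The left-moving part of the blow-up mode is
$$\Phi=\tau_{(0)}\sigma=G_{(0)}\sigma=\sum\theta_i\,\gamma_0^i\,b_{i,0}.$$
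Formula \eqref{eq.D} defines a map $\cD:\Omega^g\to\tilde X$. By skew-symmetry, $\cD$ agrees up to sign with the derivation $\Phi_{(0)}$ of the square zero extension $\Omega^g\oplus\tilde X$ \cite{Li1}. So $\ker\cD$ is a vertex subalgebra. It contains every $W$ for which $W(x)\Phi$ has no pole.

For a general Euclidean space $E$, a \textsl{blow-up mode} $g$ is a subspace $E_g\subset E$, an isometry $E_g\cong\C^r$, and numbers $\theta_i$ as above. In other words, it is a junior element of $SU(E_g)$ without eigenvalue $1$. Its twisted module is $X\otimes\cW(E_g^\perp)$, and \eqref{eq.D} with the vector $\Phi\otimes1$ defines an operator $\cD_g$ on $\cW(E)^g$. Since $\cD_g(W)=\mathrm{Res}_x\,e^{-xL_{-1}}W(x)(\Phi\otimes 1)$, we have
\begin{equation}\label{eq.spect}
\cD_g(W'\otimes W'')=\pm\cD(W')\otimes W''
\end{equation}
for $W'\in\cW(E_g)^g$ and $W''\in\cW(E_g^\perp)$. The Hermitian conjugate of a blow-up mode is the one with the same $\theta_i$ and the opposite complex structure.

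\section{Associated graded algebras}\label{sec.gr}

We shall use two increasing filtrations of $\cW(E)$. The leading term of an element is called its \textsl{symbol}. If $A\subset A'$ are subspaces and $\gr A'\subset\gr A$, then $A=A'$, by induction on the degree.

\subsection{The first filtration}
Let $E=\C^r$. Filter $\Omega$ by giving degree $2$ to each $\partial^n\beta_i$, degree $1$ to each $\partial^nb_i$, and degree $0$ to the other generators. Every contraction lowers the degree, so $\gr\Omega$ is a supercommutative differential algebra. It contains the free supercommutative algebra
$$R=\gr\cW(E)=\C[\partial^n\alpha^i,\partial^n\beta_i,\partial^nc^i,\partial^nb_i].$$
The Lie algebra $\fsl_r[t]$ acts on $R$ by derivations. For $\phi=\alpha^i,\beta_i,c^i,b_i$,
\begin{equation}\label{eq.act}
\xi t^k\cdot\partial^n\phi=\frac{n!}{(n-k)!}\,\partial^{n-k}(\xi\phi),
\end{equation}
and the right side is zero if $k>n$.

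Let $\fh=\fsu(r)$, or let $r$ be even and $\fh=\fsp(r/2)$. Let $\varphi$ be the holomorphic volume form or symplectic form, respectively, and let $\varphi^*$ be the dual polyvector. The fields $J=\sum c^ib_i$, $\varphi(c)$ and $\varphi^*(b)$ lie in $\cC(\fh)$, and $J_{(0)}\tau=Q-G$. So $\cA(\fh)$ contains
\begin{equation}\label{eq.eight}
J,\quad Q,\quad G,\quad Q_{(0)}G,\quad\varphi(c),\quad G_{(0)}\varphi(c),\quad\varphi^*(b),\quad Q_{(0)}\varphi^*(b).
\end{equation}

\begin{thm}[Linshaw--Song]\label{thm.LS}
The symbols of the fields \eqref{eq.eight} generate $R^{\fh[t]}$ as a differential algebra. In particular, $R^{\fh[t]}\subset\gr\cA(\fh)$.
\end{thm}

More precisely, it is proved in \cite{LS1,LS2} that for the special linear and symplectic groups, acting on any number of even vectors and covectors, the invariants on the arc space are generated by the classical invariants and their derivatives. Odd variables may be allowed, because every invariant is obtained by substitution from a multilinear one. The symbols of \eqref{eq.eight} are, up to scalars, the nonzero pairings and determinants, or symplectic pairings, of $\alpha,c,\beta,b$. See also \cite{LS3}.

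\subsection{The second filtration}
For any $E$, filter $\cW(E)$ by the number of bosons. The associated graded object is the vertex algebra
$$\cS=\gr'\cW(E)=B\otimes\cF,\qquad B=\C[\partial^na_{e_i}],$$
in which $B$ is central. Let $\fso(E)[t]$ act on $B$ by \eqref{eq.act}, and diagonally on $\cS$. For $W\in\cS$ we have
$$[\xi t^k,W(z)]=\sum_j\binom kj z^{k-j}(\xi t^jW)(z),$$
so $\cS^{\fh[t]}$ is a vertex subalgebra. For $(\fh,E)$ in the table, let $\bar\cA(\fh)\subset\cS$ be the subalgebra generated by $\cC(\fh)$ and the symbol of $\tau$, which we still call $\tau$. These generators are invariant, so
\begin{equation}\label{eq.bar}
\bar\cA(\fh)\subset\cS^{\fh[t]}\cap\gr'\cA(\fh).
\end{equation}

\section{The kernel of one twist field}\label{sec.one}

In this section $E=E_g=\C^r$.

\subsection{Regularity along a divisor}
The $g$-invariant monomials $\gamma^\mu$ are those with $\langle\mu,\theta\rangle\in\Z$. Put $y^1=s=\gamma^1\cdots\gamma^r$, and let $y^2,\dots,y^r$ be a basis of the group of monomials with $\langle\mu,\theta\rangle=0$. Since $\sum\theta_i=1$, the $y^a$ are coordinates on the torus $U^\circ=(\C^*)^r/\langle g\rangle$. Let
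$$U=\mathrm{Spec}\,\C[s,(y^2)^{\pm1},\dots,(y^r)^{\pm1}].$$
The divisor $s=0$ is the open part of the crepant exceptional divisor attached to $g$. Write $\partial/\partial y^a=\sum_i\xi_a^i\,\partial/\partial\gamma^i$. Each $y^a\xi_a^i$ is a constant multiple of $\gamma^i$, and $s\,\xi_1^i=\theta_i\gamma^i$. The fields
$$y^a,\qquad \tilde c^a=Q_{(0)}y^a,\qquad\tilde b_a=\sum_i\xi_a^ib_i,\qquad\tilde\beta_a=Q_{(0)}\tilde b_a$$
have the same OPEs as $\gamma^a,c^a,b_a,\beta_a$ \cite{MSV}. The symbol of $\tilde\beta_a$ in $\gr\Omega$ is $\sum_i\xi_a^i\beta_i$.

Let $\cP$ be the free supercommutative algebra on the modes $y^a_{(-n-1)}$, $\tilde c^a_{(-n)}$, $\tilde b_{a(-n)}$, $\tilde\beta_{a(-n)}$ for $n\geq1$. The map $(\C^*)^r\to U^\circ$ is an \'etale Galois cover. So applying monomials of $\cP$ to monomials of $\cO(U^\circ)$ gives elements whose symbols form a basis of $\gr\Omega^g$. Hence $\Omega^g=\cP\otimes\cO(U^\circ)$. Put $\Omega(U)=\cP\otimes\cO(U)$. Then $\gr\Omega(U)$ is the differential algebra generated by $\cO(U)$ and the symbols of $\tilde c^a,\tilde b_a,\tilde\beta_a$.

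\begin{lemma}\label{lem.reg}
The kernel of $\cD$ on $\Omega^g$ is $\Omega(U)$. It contains $\cA(\fsu(r))$.
\end{lemma}

\begin{proof}
We have $Q_{(0)}\Phi=L_{-1}\sigma$ and $Q_{(1)}\Phi=(\sum\theta_i)\sigma=\sigma$, and the higher modes of $Q$ kill $\Phi$. So $\cD(Q)=0$. The modes of $G$ anticommute and $G_{(j)}\sigma=0$ for $j>0$, so $G(x)\Phi$ has no pole.

The field of $c^1\cdots c^r$ is $x\prod_i\sum_nc_n^ix^n$. At most one annihilator, namely some $c^i_{-1}$, can act on $\Phi$, so there is no pole. For $b_1\cdots b_r$ the only possible polar term is $x^{-1}b_{1,0}\cdots b_{r,0}\Phi=0$. These two fields generate the lattice algebra $\cC(\fsu(r))$. Hence $\cA(\fsu(r))\subset\ker\cD$.

For an invariant monomial,
\begin{equation}\label{eq.mon}
\gamma^\mu(x)\Phi=x^{\langle\mu,\theta\rangle}\big(\gamma_0^\mu\Phi+O(x)\big).
\end{equation}
So $\cO(U)\subset\ker\cD$. The fields $\gamma^ib_i$ have no pole on $\Phi$, and neither does $\tilde b_a$ for $a\geq2$. The polar part of $\tilde b_1(x)\Phi$ is
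$$x^{-1}s(\gamma_0)^{-1}\Big(\sum\theta_i\gamma_0^ib_{i,0}\Big)^2=0.$$
The kernel is a subalgebra containing $Q$, so it contains $\tilde c^a$ and $\tilde\beta_a$ too.

The kernel is therefore stable under $\cP$ and under the conjugate modes, which act on $\cP$ as partial derivatives. It follows that it equals $\cP\otimes M$ for an $\cO(U)$-module $M$ with $\cO(U)\subset M\subset\cO(U^\circ)$. If $M\neq\cO(U)$, then $M$ contains $f/s$ for a nonzero Laurent polynomial $f$ in $y^2,\dots,y^r$. But \eqref{eq.mon} gives $\cD(f/s)=(f/s)(\gamma_0)\Phi\neq0$.
\end{proof}

\subsection{Invariance of the symbol}

\begin{lemma}\label{lem.sym}
We have $\gr(\cW(E)\cap\Omega(U))\subset R^{\fsl_r[t]}$.
\end{lemma}

\begin{proof}
The intersection is graded by conformal weight and is stable under the diagonal torus of $GL_r$. So it suffices to consider the symbol $F$ of a homogeneous weight vector.

Regard $\alpha,c$ as columns and $\beta,b$ as rows. For an idempotent matrix $P$ of rank one, let
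$$k(x)=x^\theta x^{-P}=x^\theta(1-P+x^{-1}P).$$
Substitute $k\alpha,kc,\beta k^{-1},bk^{-1}$ for $\alpha,c,\beta,b$ in the differential polynomial $F$, with $\partial x=1$. The result is a finite sum $F^k=\sum_{p\in\mathbb Q}x^pF_p$ with $F_p\in R$. We claim that
\begin{equation}\label{eq.claim}
F_p=0\quad\text{for }p<0.
\end{equation}

The $F_p$ are polynomial in $P$, so we may assume that the image of $P$ is spanned by a vector $v$ with all $v^i\neq0$. Write $P\alpha=\ell v$ and $Pc=\varepsilon v$ with $\ell,\varepsilon\in R$, and put $\hat\phi=e^{x\partial}\phi\in R[[x]]$. Consider the homomorphism of differential algebras from $R$ to Puiseux series over $R[\ell^{-1}]$, with derivation $d/dx$, given by
$$\alpha\mapsto k\hat\alpha,\qquad c\mapsto k\hat c,\qquad\beta\mapsto\hat\beta k^{-1},\qquad b\mapsto\hat bk^{-1}.$$
It sends $\alpha$ to $x^{\theta-1}(\ell v+O(x))$. Integrating term by term, we extend it to $\gr\Omega$ by
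$$\gamma^i\mapsto x^{\theta_i}u^i(x),\qquad\theta_iu^i(0)=\ell v^i.$$
The power series $u^i$ are invertible. We check that all the generators of $\gr\Omega(U)$ go to power series.
\begin{enumerate}
\item The $y^a$ with $a\geq2$ go to units, and $s$ goes to $x$ times a unit.
\item We have $c^i/\gamma^i\mapsto\theta_i\varepsilon/(\ell x)+O(1)$. If $y^a=\gamma^\mu$, then $\tilde c^a=y^a\sum\mu_ic^i/\gamma^i$. For $a\geq2$ the poles cancel, since $\langle\mu,\theta\rangle=0$. For $a=1$ the factor $s$ removes the pole.
\item The image of $\gamma^i\beta_i$ is $u^i$ times the $i$-th entry of $\hat\beta(1-P+xP)$, which is a power series. This takes care of $\tilde\beta_a$ for $a\geq2$. The image of $\sum\theta_i\gamma^i\beta_i$ has constant term $\ell\beta(1-P)v=0$, which takes care of $\tilde\beta_1$. The $\tilde b_a$ are treated in the same way.
\end{enumerate}
Since $F\in\gr\Omega(U)$, its image $\sum_px^pe^{x\partial}F_p$ is a power series. Looking at the least $p$ with $F_p\neq0$ proves \eqref{eq.claim}.

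The substitution preserves the degree in each of $\alpha,c,\beta,b$. So we may replace $F$ by a multihomogeneous component, and then all its monomials contain the same number of derivatives. For a constant matrix $h$, write $F\circ h$ for the result of the same substitution. Let $\mu$ be the weight of $F$, so that $F\circ h=h^\mu F$ for diagonal $h$, and put $m=\langle\mu,\theta\rangle$.

The terms of $F^k$ with the most derivatives are those in which $k$ is not differentiated. Their sum is $x^m\,F\circ x^{-P}$. Take $P=hP_ih^{-1}$, where $P_i$ is the $i$-th coordinate projection. Then \eqref{eq.claim} says that every weight $\nu$ occurring in $F\circ h$ satisfies $\nu_i\leq m$. For $h=1$ this gives $\mu_i\leq\sum\theta_j\mu_j$ for all $i$. The $\theta_j$ are positive with sum $1$, so $\mu=(m,\dots,m)$. For general $h$, the action of the scalar matrices gives $\sum\nu_i=rm$, so $\nu=\mu$. Thus the $GL_r$-module generated by $F$ has only one weight, and $F$ is $\fsl_r$-invariant.

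Finally take $P=P_1$. Then $k=x^\xi$, where $\xi=\theta-P_1$ is nonzero and traceless. We have $\langle\mu,\xi\rangle=0$ and
$$\partial^n(x^\xi\phi)=x^\xi\big(\partial^n\phi+nx^{-1}\xi\,\partial^{n-1}\phi+\cdots\big).$$
By \eqref{eq.act}, the coefficient $F_{-1}$ is $\pm\xi t\cdot F$, and it vanishes by \eqref{eq.claim}. Since $\fsl_r$ and $\xi t$ generate $\fsl_r[t]$, the lemma follows.
\end{proof}

\begin{thm}\label{thm.one}
Let $\fk=\fsu(r)$. The kernel of $\cD$ on $\cW(\C^r)^g$ is $\cA(\fk)$. Moreover,
$$\gr\cA(\fk)=R^{\fk[t]},\qquad\gr'\cA(\fk)\subset\cS^{\fk[t]}.$$
\end{thm}

\begin{proof}
Let $K$ be the kernel. By Lemmas \ref{lem.reg} and \ref{lem.sym} and Theorem \ref{thm.LS}, we have $\cA(\fk)\subset K$ and $\gr K\subset R^{\fk[t]}\subset\gr\cA(\fk)$. This proves the first two assertions.

The first filtration can also be defined on $\cS$, and its associated graded algebra is again $R$. The expressions \eqref{eq.eight}, computed in $\cS$, lie in $\bar\cA(\fk)$ and have the same symbols as before. So in each conformal weight the dimension of $\bar\cA(\fk)$ is at least that of $R^{\fk[t]}$, which is that of $\cA(\fk)$. By \eqref{eq.bar}, $\gr'\cA(\fk)=\bar\cA(\fk)\subset\cS^{\fk[t]}$.
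\end{proof}

\section{Invariants of $\fh[t]$ in the orthogonal and exceptional cases}\label{sec.inv}

In this section $\fh$ is $\fso(n)$, $\fg_2$ or $\fspin(7)$, and $\fg=\fh\otimes\C$. Let $e\in V$ be a highest weight vector, of weight $\omega$, and let $\fs\subset\fg$ be its annihilator. In each case the connected group $H$ with Lie algebra $\fg$ is transitive on the nonzero null vectors of $V$, and $e$ is one of them.

\subsection{Invariants of the stabilizer of a null vector}
We first collect some facts about the exceptional cases. Denote the irreducible integrable level one modules of the affine algebra $\hat\fg$ by $L_\lambda$, where $\lambda$ is the top component, and let $h_\lambda$ be its conformal weight. We have
\begin{equation}\label{eq.branch}
\cF=\bigoplus_\lambda\cC_\lambda\otimes L_\lambda,
\end{equation}
where the $\cC_\lambda$ are pairwise nonisomorphic irreducible $\cC(\fh)$-modules; see for example \cite{SV}.
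\begin{itemize}
\item For $\fg_2$, $\lambda=\mathbf1,\mathbf7$ and $h_\lambda=0,\frac25$. The lowest weights of the $\cC_\lambda$ are $0,\frac1{10}$. The graph of fusion with $V=\mathbf7$ has an edge between $\mathbf1$ and $\mathbf7$, and a loop at $\mathbf7$.
\item For $\fspin(7)$, $\lambda=\mathbf1,\mathbf8,\mathbf7$ and $h_\lambda=0,\frac7{16},\frac12$. The lowest weights of the $\cC_\lambda$ are $0,\frac1{16},\frac12$. The graph of fusion with $V=\mathbf8$ is the chain $\mathbf1-\mathbf8-\mathbf7$.
\end{itemize}
Let $n_{m,\lambda}$ be the number of walks of length $m$ from $\mathbf1$ to $\lambda$ in this graph.

Let $\mathfrak t$ be the Cartan subalgebra of $\fg$ and $\mathfrak n$ the sum of the positive root spaces. The \textsl{local Weyl module} $W(m\omega)$ is the universal finite-dimensional $\fg[t]$-module generated by a vector of weight $m\omega$ which is killed by $\mathfrak n[t]$ and $t\mathfrak t[t]$. The weight $\omega$ takes the value $1$ on the coroot of the highest root, so $W(\omega)=V$. By \cite[Theorem A and Corollary B]{Na}, $W(m\omega)$ is isomorphic to $V^{\otimes m}$ as a $\fg$-module, and it has a filtration whose quotients are level one Demazure modules.

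\begin{lemma}\label{lem.weyl}
For $\fg_2$ and $\fspin(7)$, $\dim\mathrm{Hom}_{\fg[t]}(W(m\omega),L_\lambda)\leq n_{m,\lambda}$.
\end{lemma}

\begin{proof}
Let $D\subset L_\mu$ be a $\fg$-stable Demazure module. The highest weight vector of $L_\mu$ is obtained from the extremal generator of $D$ by applying powers $e_i^n$ of the affine Chevalley generators, each to a vector on which the $i$-th coroot has eigenvalue $-n$. In an integrable module such steps are injective. So a $\fg[t]$-map $D\to L_\lambda$ is determined by the image of the highest weight vector, and this image is a singular vector. Hence $\dim\mathrm{Hom}_{\fg[t]}(D,L_\lambda)\leq\delta_{\lambda\mu}$.

It remains to count the Demazure quotients of $W(m\omega)$ which belong to $L_\lambda$. Define a linear map $\pi$ from the group ring of the weight lattice to the level one fusion ring as follows. If $\nu=w\cdot\lambda$ for the shifted level one action of the affine Weyl group, put $\pi(e^\nu)=\mathrm{sgn}(w)[\lambda]$. If $\nu$ is fixed by a shifted reflection, put $\pi(e^\nu)=0$. By the Kac--Walton formula \cite{Wa}, $\pi$ restricts to the natural ring homomorphism on the characters of $\fg$-modules.

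For a Demazure operator $\Delta_i$, the element $\Delta_ie^\nu-e^\nu$ is invariant under the $i$-th shifted reflection, so $\pi\Delta_i=\pi$. The Demazure character formula \cite{Ku} now gives $\pi(\mathrm{ch}\,D)=[\mu]$. The number we want is therefore the coefficient of $[\lambda]$ in $\pi(\mathrm{ch}\,V^{\otimes m})=[V]^m$, which is $n_{m,\lambda}$.
\end{proof}

\begin{lemma}\label{lem.stab}
In all three cases, the vertex algebra $\cF^{\fs[t]}$ is generated by $\cC(\fh)$ and $\psi_e$.
\end{lemma}

\begin{proof}
Let $Z=\cF^{\fs[t]}$, and let $Z'\subset Z$ be the subalgebra generated by $\cC(\fh)$ and $\psi_e$.

For $\fso(n)$, write $V=\C e\oplus\C f\oplus V'$ with $e,f$ a hyperbolic pair. The conformal vector of the fermions of $V'$ is the Sugawara vector of $\fso(V')\subset\fs$. So any $w\in Z$ involves only $\psi_e$ and $\psi_f$. For $v\in V'$, the series $\psi_e(z)\psi_v(z)w$ has no pole. Hence $\psi_e(z)w$ has none, and $w$ involves only $\psi_e$.

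In the exceptional cases, $Z$ and $Z'$ are $\cC(\fh)$-submodules of \eqref{eq.branch}. The weights of $Z$ are dominant and vanish on $\fs\cap\mathfrak t=\ker\omega$, and $\omega$ is fundamental. So
$$Z=\bigoplus_{m\geq0,\,\lambda}\cC_\lambda\otimes Z_{m,\lambda},\qquad Z'=\bigoplus_{m\geq0,\,\lambda}\cC_\lambda\otimes Z'_{m,\lambda},$$
where $Z'_{m,\lambda}\subset Z_{m,\lambda}\subset L_\lambda$ have weight $m\omega$.

Let $\eta$ be the simple coroot with $\omega(\eta)=1$. The operators $\eta t^k$ preserve $Z$. They also preserve $Z'$, since $[\eta t^k,\psi_e(z)]=z^k\psi_e(z)$. On vectors of weight $m\omega$ killed by $\mathfrak n[t]$ in an integrable module, their action factors through the ring
$$A=\C[z_1,\dots,z_m]^{S_m},\qquad\eta t^k\mapsto\sum_iz_i^k,$$
by Garland's identity; see \cite{CP}. The graded dual $Z_{m,\lambda}^*$ is thus a graded $A$-module which is bounded below. A vector of $Z_{m,\lambda}$ killed by all $\eta t^k$ with $k>0$ generates a quotient of $W(m\omega)$. Lemma \ref{lem.weyl} and Nakayama's lemma give surjections of $A$-modules
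\begin{equation}\label{eq.surj}
A^{n_{m,\lambda}}\twoheadrightarrow Z_{m,\lambda}^*\twoheadrightarrow(Z'_{m,\lambda})^*.
\end{equation}
We shall show that the last module has rank at least $n_{m,\lambda}$. Then the composite is injective, and $Z=Z'$.

For each oriented edge $\lambda\to\mu$ of the fusion graph, the component of the fields $\psi_v(z)$ from $\cC_\lambda\otimes L_\lambda$ to $\cC_\mu\otimes L_\mu$ is nonzero. For $\mathbf1\to V$ this is clear. For $V\to\mathbf7$ it holds because the weight one space of $\cF$ is $\Lambda^2V=\fg\oplus\mathbf7$, and the second summand lies in $\cC_{\mathbf7}\otimes L_{\mathbf7}$. The reversed edges follow by taking adjoints.

Take a nonzero homogeneous matrix coefficient in the factors $\cC_\lambda,\cC_\mu$, and multiply it by a suitable rational power of $z$. We get a nonzero operator $\cY_{\mu\lambda}(v,z)$ from $L_\lambda$ to $L_\mu$, of conformal weight $h_V$, with
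$$[\xi t^k,\cY_{\mu\lambda}(v,z)]=z^k\cY_{\mu\lambda}(\xi v,z),\qquad k\in\Z.$$
These relations determine it from its top component $V\otimes\lambda\to\mu$, which is therefore surjective. By construction, the coefficients of $\cY_{\mu\lambda}(e,z)$ send $Z'_{m,\lambda}$ to $Z'_{m+1,\mu}$.

For a walk $p=(\lambda_0=\mathbf1,\lambda_1,\dots,\lambda_m=\lambda)$, put
$$\Psi_p(v_1,\dots,v_m)=\cY_{\lambda_m\lambda_{m-1}}(v_m,z_m)\cdots\cY_{\lambda_1\lambda_0}(v_1,z_1)1.$$
Its pairings with the graded dual $L_\lambda^*$ lie in the field $\K=\C((z_m^{1/d}))\cdots((z_1^{1/d}))$, for a suitable $d$. The projection of $\Psi_p$ to the top component of $L_\lambda$ solves the Knizhnik--Zamolodchikov equations \cite[Lecture 3]{EFK}, a first order linear system which does not depend on $p$. The leading monomial of this solution is
$$\prod_iz_i^{\,h_{\lambda_i}-h_{\lambda_{i-1}}-h_V},$$
and it determines $p$. So these solutions are linearly independent over $\C$. As they solve one first order system, they are linearly independent over $\K$.

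The $\Psi_p(e,\dots,e)$ are then also linearly independent over $\K$. Indeed, $\xi t^k$ acts on $\Psi_p$ as $\sum_iz_i^k\xi^{(i)}$ acts on the arguments, and the Vandermonde matrix is invertible over $\K$. So a relation among the $\Psi_p(e,\dots,e)$ would hold for all arguments.

The coefficients of $\Psi_p(e,\dots,e)$ lie in $Z'_{m,\lambda}$. Pairing with these series defines an $A$-linear map $(Z'_{m,\lambda})^*\to\K^{n_{m,\lambda}}$, whose image spans the target over $\K$. This gives the required bound on the rank.
\end{proof}

\subsection{Restriction to the null cone}

\begin{thm}\label{thm.inv}
For $\fh=\fso(n)$, $\fg_2$ and $\fspin(7)$, we have $\cS^{\fh[t]}=\bar\cA(\fh)$.
\end{thm}

\begin{proof}
The ring $B$ is the coordinate ring of the arc space of $V$. The element $q=\tau_{(0)}\tau=\sum a_{e_i}^2$ lies in $\bar\cA(\fh)$. Let $I\subset B$ be the ideal generated by all $\partial^nq$. The null cone $q=0$ is a hypersurface with rational singularities, so its jet schemes are reduced and irreducible complete intersections of the expected dimension \cite{Mu}. In particular, the $\partial^nq$ form a regular sequence, and
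\begin{equation}\label{eq.grI}
\bigoplus_jI^j/I^{j+1}=(B/I)\otimes\C[q,\partial q,\dots].
\end{equation}

Let $\mathrm{ev}:\cS\to\cF$ be evaluation at the constant arc $e$, so that $a_u\mapsto(u,e)$ and $\partial^na_u\mapsto0$ for $n>0$. This is a homomorphism of vertex algebras. It kills $I$, commutes with $\fs[t]$, and sends $\tau$ to $\psi_e$. Consider the maps
$$\bar\cA(\fh)\longrightarrow\big((B/I)\otimes\cF\big)^{\fh[t]}\stackrel{\mathrm{ev}}{\longrightarrow}\cF^{\fs[t]}.$$
The composite is surjective by Lemma \ref{lem.stab}.

The second map is injective. For large $n$, an element of its source is an $H(\C[t]/t^{n+1})$-equivariant map from the $n$-th jet scheme of the null cone to a finite-dimensional submodule of $\cF$. The orbit of $e$ consists of all jets with nonzero constant term, so it is dense in this integral scheme. The map is therefore determined by its value at $e$.

It follows that the first map is surjective. Now let $W\in I^j\otimes\cF$ be a homogeneous invariant. By \eqref{eq.grI}, its class modulo $I^{j+1}$ is a polynomial in the $\partial^nq$ with invariant coefficients in $(B/I)\otimes\cF$. Lifting the coefficients, we find an element of $\bar\cA(\fh)$ of the same weight which is congruent to $W$ modulo $I^{j+1}$. In a fixed conformal weight, $I^j\otimes\cF$ is zero for large $j$. So repeating this step shows that $W\in\bar\cA(\fh)$.
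\end{proof}

\section{The preserved currents of toroidal orbifolds}\label{sec.main}

\subsection{Intersections of holonomy vertex algebras}

\begin{thm}\label{thm.int}
Let $\fk_i\subset\fso(E)$ be subalgebras of Berger type, and let $\fh$ be the Lie algebra which they generate. Then $\fh$ is of Berger type and
$$\bigcap_i\cA(\fk_i)=\cA(\fh).$$
\end{thm}

\begin{proof}
By Lemma \ref{lem.berger}, $\fh$ is of Berger type. It suffices to treat the case where each $\fk_i=\fsu(E_i)$ is elementary, since this case expresses every $\cA(\fk_i)$ as an intersection of algebras of elementary type. By the last assertion of that lemma, both sides are then tensor products over the summands of $E$. So we may assume that $(\fh,E)$ is in the table.

Let $K$ be the intersection. Each $\cA(\fk_i)$ contains $\tau$, which is the sum of the supercurrents of $E_i$ and $E_i^\perp$. It also contains $\cF(E)^{\fk_i[t]}=\cC(\fk_i)\otimes\cF(E_i^\perp)$, and hence $\cC(\fh)$. Therefore $\cA(\fh)\subset K$.

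The $\fk_i[t]$ generate $\fh[t]$. Indeed, for each $n$, the set of $\xi$ such that $\xi t^n$ lies in the generated algebra is an ideal containing all the $\fk_i$.

Suppose that $\fh$ is $\fsu(r)$ or $\fsp(r)$. The complex structure of $E$ commutes with $\fk_i$, so it preserves $E_i=\fk_iE$. Comparing dimensions, we see that $\fk_i$ is the special unitary algebra of $E_i$ for this complex structure. Theorem \ref{thm.one} gives $\gr\cA(\fk_i)=R^{\fk_i[t]}$. By Theorem \ref{thm.LS},
$$\gr K\subset R^{\fh[t]}\subset\gr\cA(\fh).$$

In the other cases, Theorem \ref{thm.one} gives $\gr'\cA(\fk_i)\subset\cS^{\fk_i[t]}$. By Theorem \ref{thm.inv} and \eqref{eq.bar},
$$\gr'K\subset\cS^{\fh[t]}=\bar\cA(\fh)\subset\gr'\cA(\fh).$$
In both cases $K=\cA(\fh)$.
\end{proof}

The subalgebras $\fsu(3)\subset\fg_2$ and $\fsu(4)\subset\fspin(7)$ are maximal. This gives the identities proposed in \cite[Section 4]{FG}, with all the algebras taken in their free field realizations.

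\begin{cor}
If $\fk_+$ and $\fk_-$ are distinct copies of $\fsu(3)$ in $\fg_2$, then $\cA(\fk_+)\cap\cA(\fk_-)=\cA(\fg_2)$ in $\cW(\R^7)$. For subalgebras $\fsu(4)$ and $\fg_2$ of $\fspin(7)$, we have $\cA(\fsu(4))\cap\cA(\fg_2)=\cA(\fspin(7))$ in $\cW(\R^8)$.
\end{cor}

\subsection{The joint kernel of the twist fields}

\begin{thm}\label{thm.main}
Let $\mathcal G$ be any set of blow-up modes on $E$, and let $\fh$ be the Lie algebra generated by the $\fsu(E_g)$, $g\in\mathcal G$. Then $\fh$ is of Berger type, and
$$\{W\in\cW(E)\mid gW=W\text{ and }\cD_g(W)=0\text{ for all }g\in\mathcal G\}=\cA(\fh).$$
\end{thm}

\begin{proof}
By \eqref{eq.spect} and Theorem \ref{thm.one}, the kernel of $\cD_g$ is the subalgebra of $\cW(E)$ attached to $\fsu(E_g)\subset\fso(E)$. Now apply Theorem \ref{thm.int}.
\end{proof}

So the currents of $\cW(E)^\Gamma$ preserved by $\mathcal G$ are the $\Gamma$-invariant elements of $\cA(\fh)$. If the rotations in $\mathcal G$ generate the linear part of $\Gamma$, every element of $\cA(\fh)$ is invariant.

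For the D1-D5 orbifold, $E=\HH^N$ and $\Gamma=S_N$. The transposition $(ij)$ acts by $-1$ on $E_{ij}=\HH(e_i-e_j)$. The twist two modulus is the sum of the blow-up modes $g_{ij}$ with $\theta=(\frac12,\frac12)$, taken for one of the complex structures of the hyperk\"ahler structure on $E$.

\begin{cor}
Let $N\geq2$. The joint kernel of the $\cD_{g_{ij}}$ on $(\cW(\HH)^{\otimes N})^{S_N}$ is the contracted large $N=4$ algebra
$$\cW(\HH)\otimes\cA(\fsp(N-1)),$$
where the first factor consists of the diagonal free fields. If $\mathcal N\subset\cW(\HH)$ is the $N=4$ algebra with $c=6$, the joint kernel on $(\mathcal N^{\otimes N})^{S_N}$ is the diagonal $N=4$ algebra with $c=6N$.
\end{cor}

\begin{proof}
The $E_{ij}$ span the orthogonal complement $\HH^{N-1}$ of the diagonal, and they cannot be divided into two mutually orthogonal families. So $\fh$ is irreducible on $\HH^{N-1}$. It is contained in $\fsp(N-1)$, and by Lemma \ref{lem.berger} it equals $\fsp(N-1)$. For the second statement, note that $\mathcal N^{\otimes N}=\cA(\fsp(1)^{\oplus N})$. By the same argument, $\fsp(1)^{\oplus N}$ and $\fh$ generate $\fsp(N)$, and Theorem \ref{thm.int} applies.
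\end{proof}

The second statement is the one which concerns $\mathrm{Sym}^N(\mathrm{K3})$ when the chiral algebra of the seed theory is $\mathcal N$.

\begin{cor}
Suppose that the subspaces $E_g$, $g\in\mathcal G$, span $E$.
\begin{enumerate}
\item If $E=\C^3$ and all $\fsu(E_g)$ lie in $\fsu(3)$, the joint kernel is Odake's algebra with $c=9$.
\item If $E=\R^7$ and all $\fsu(E_g)$ lie in $\fg_2$, it is the Shatashvili--Vafa $G_2$ algebra.
\item Let $E=\R^8$, and let all $\fsu(E_g)$ lie in $\fspin(7)$. Assume that the $E_g$ cannot be divided into two mutually orthogonal families, and that no complex structure commutes with all $g\in\mathcal G$. Then the joint kernel is the Shatashvili--Vafa $\mathrm{Spin}(7)$ algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Each nontrivial summand of $E$ has dimension at least $4$, so in all three cases $\fh$ is irreducible. In the first two cases the table determines $\fh$. In the third, each $g$ lies in the connected group with Lie algebra $\fh$, so $\fh$ is neither $\fsu(4)$ nor $\fsp(2)$.
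\end{proof}

The first case includes $T^6/\Z_3$ and $T^6/\Z_2^2$. The second includes Joyce's orbifold $T^7/\Z_2^3$ \cite{J}, where the $E_g$ are the coordinate planes with indices $1234$, $1256$ and $1357$. The third includes his $T^8/\Z_2^4$, where they are the planes $1234$, $5678$, $1256$ and $1357$. There the eight coordinate lines carry distinct real characters of $\Z_2^4$, so no complex structure is invariant.

\begin{thebibliography}{ABBCK}

\bibitem[ABBCK]{ABBCK} L.~Apolo, A.~Belin, S.~Bintanja, A.~Castro, C.~Keller, \textit{Deforming symmetric product orbifolds: a tale of moduli and higher spin currents}, arXiv:2204.07590.

\bibitem[BKZ]{BKZ} N.~Benjamin, C.~Keller, I.~Zadeh, \textit{Lifting 1/4-BPS states in $AdS_3\times S^3\times T^4$}, arXiv:2107.00655.

\bibitem[Bo]{Bo} L.~Borisov, \textit{Vertex algebras and mirror symmetry}, Comm. Math. Phys. 215 (2001), 517--557.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, \textit{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

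\bibitem[DHVW]{DHVW} L.~Dixon, J.~Harvey, C.~Vafa, E.~Witten, \textit{Strings on orbifolds}, Nuclear Phys. B 261 (1985), 678--686.

\bibitem[Dy]{Dy} E.~Dynkin, \textit{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. Ser. 2, 6 (1957), 111--244.

\bibitem[EFK]{EFK} P.~Etingof, I.~Frenkel, A.~Kirillov, \textit{Lectures on Representation Theory and Knizhnik--Zamolodchikov Equations}, Amer. Math. Soc., 1998.

\bibitem[FG]{FG} M.-A.~Fiset, M.~Galdeano, \textit{Superconformal algebras for generalized $\mathrm{Spin}(7)$ and $G_2$ connected sums}, arXiv:2104.05716.

\bibitem[GPZ]{GPZ} M.~Gaberdiel, C.~Peng, I.~Zadeh, \textit{Higgsing the stringy higher spin symmetry}, JHEP 10 (2015), 101.

\bibitem[GN]{GN} E.~Gava, K.~Narain, \textit{Proving the pp-wave/CFT$_2$ duality}, JHEP 12 (2002), 023.

\bibitem[GM]{GM} B.~Guo, S.~Mathur, \textit{Lifting at higher levels in the D1D5 CFT}, JHEP 11 (2020), 145.

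\bibitem[J]{J} D.~Joyce, \textit{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem[KZ]{KZ} C.~Keller, I.~Zadeh, \textit{Lifting 1/4-BPS states on K3 and Mathieu moonshine}, arXiv:1905.00035.

\bibitem[Ku]{Ku} S.~Kumar, \textit{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

\bibitem[Li1]{Li1} H.~Li, \textit{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem[Li2]{Li2} H.~Li, \textit{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. 193 (1996), 203--236.

\bibitem[LS1]{LS1} A.~Linshaw, B.~Song, \textit{Standard monomials and invariant theory for arc spaces II: symplectic group}, arXiv:2108.08989.

\bibitem[LS2]{LS2} A.~Linshaw, B.~Song, \textit{Standard monomials and invariant theory for arc spaces III: special linear group}, arXiv:2108.08991.

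\bibitem[LS3]{LS3} A.~Linshaw, B.~Song, \textit{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II}, Comm. Math. Phys. 399 (2023).

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, \textit{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[Mu]{Mu} M.~Musta\c t\u a, \textit{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem[Na]{Na} K.~Naoi, \textit{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. 229 (2012), 875--934.

\bibitem[Od]{Od} S.~Odake, \textit{Extension of $N=2$ superconformal algebra and Calabi--Yau compactification}, Modern Phys. Lett. A 4 (1989), 557--568.

\bibitem[SV]{SV} S.~Shatashvili, C.~Vafa, \textit{Superstrings and manifolds of exceptional holonomy}, Selecta Math. 1 (1995), 347--381.

\bibitem[So]{So} B.~Song, \textit{The global sections of the chiral de Rham complex on a Kummer surface}, Int. Math. Res. Not. (2016).

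\bibitem[Wa]{Wa} M.~Walton, \textit{Fusion rules in Wess--Zumino--Witten models}, Nuclear Phys. B 340 (1990), 777--790.

\bibitem[We]{We} K.~Wendland, \textit{Hodge-elliptic genera and how they govern K3 theories}, arXiv:1705.09904.

\end{thebibliography}
\end{document}
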